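\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Space}{\mathsf{S}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\coAlgK}{\mathsf{coAlg}_{\mathsf{K}}}
\newcommand{\Cob}{\mathfrak{C}}
\newcommand{\Ct}{\tilde{C}}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\pTot}{\operatorname{\widehat{Tot}}}
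\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\title[Pro-nilpotent desuspension]{Iterated suspension spaces and pro-nilpotent desuspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all homotopy coherent coalgebras over the comonad $\Sigma^r\Omega^r$ on pointed spaces, with no connectivity or finiteness hypothesis: iterated suspension identifies them with the pro-nilpotent spaces whose homology is pro-constant. The $(r+1)$-connected case is the theorem of Blomquist and Harper that such coalgebras are $r$-fold suspensions. We also prove that their bound is optimal for every $r\geq 1$. There is an $r$-connected finite coalgebra which is not a retract of any suspension coalgebra, and there is an $r$-connected coalgebra whose underlying space is not an $r$-fold suspension, even stably. In particular, a simply connected coherent cogroup need not be a suspension.
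\end{abstract}

\maketitle

\section{Introduction}

We work in the $\infty$-categories $\Space$ and $\Space_*$ of spaces and pointed spaces, so limits, colimits and coalgebras are homotopy coherent; see Lurie \cite{HTT,HA}. Homology is integral unless coefficients are shown, and $r\geq 1$ is an integer.

\subsection{The cobar construction of a coalgebra}

Let $\K=\Sigma^r\Omega^r$. Iterated suspension lifts to a functor $\Sigma^r\colon\Space_*\to\coAlgK$. Its right adjoint sends $Y$ to the totalization of the cobar construction
\[
  \Cob(Y)^s=\Omega^r\K^sY .
\]
Blomquist and Harper \cite{BH,BH2}, answering a question of Lawson, proved that this adjunction restricts to an equivalence between $1$-connected spaces and $(r+1)$-connected coalgebras. A general coalgebra is only $(r-1)$-connected. The problem is to describe the remaining coalgebras and to decide whether they desuspend.

\subsection{Keeping the whole tower}

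Let $\PP_*$ be the $\infty$-category of pro-objects in truncated pointed spaces. It contains $\Space_*$ as a full subcategory, by way of Postnikov towers $\{\tau_mX\}$, and $\Sigma^r$ and $\Omega^r$ extend to it. In place of $\Tot\Cob(Y)$ we use the pro-object
\[
  R(Y):=\{\tau_m\Tot_n\Cob(Y)\}_{m,n}.
\]

Let $\N\subset\Space_*$ be generated under finite limits and retracts by the spaces $K(M,m)$, with $M$ abelian and $m\geq 0$. Its connected objects are the truncated nilpotent spaces, and we call the objects of $\Pro(\N)\subset\PP_*$ \emph{pro-nilpotent}. A pro-group is \emph{constant} if it is isomorphic to a group. Let $\PP_*^c\subset\PP_*$ consist of the objects all of whose homology pro-groups are constant, and put $\Nil^c:=\PP_*^c\cap\Pro(\N)$.

\subsection{The main result}

The following theorem has no connectivity hypothesis.

\begin{thm}\label{thm:main}
Iterated suspension and $R$ form an adjunction $\Sigma^r\colon\PP_*^c\rightleftarrows\coAlgK\colon R$, which restricts to an equivalence of $\infty$-categories
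\[
  \Nil^c\simeq\coAlgK .
\]
In detail:
\begin{itemize}
\item[(a)] For every $\K$-coalgebra $Y$, the object $R(Y)$ lies in $\Nil^c$ and the counit $\Sigma^rR(Y)\to Y$ is an equivalence.
\item[(b)] For every $V\in\PP_*^c$, the unit $V\to R(\Sigma^rV)$ is a homology isomorphism. It is an equivalence if and only if $V$ is pro-nilpotent.
\end{itemize}
In particular, the $\infty$-category of $\Sigma^r\Omega^r$-coalgebras is independent of $r$.
\end{thm}

\subsection{Characterization and sharpness theorems}

Theorem \ref{thm:main} has the following consequences for desuspension by actual spaces. Part (b) contains the Blomquist--Harper equivalence.

\begin{thm}[Characterization theorem]\label{thm:char}
Let $Y$ be a $\K$-coalgebra.
\begin{itemize}
\item[(a)] For a pointed space $X$, there is an equivalence of coalgebras $\Sigma^rX\simeq Y$ if and only if there is a homology isomorphism $X\to R(Y)$.
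\item[(b)] The functor $\Sigma^r$ is an equivalence from pointed connected nilpotent spaces to the $r$-connected coalgebras for which all the pro-groups $\pi_tR(Y)$ are constant. If $Y$ is $(r+1)$-connected, then $R(Y)$ is a $1$-connected space.
\item[(c)] If $Y$ is $r$-connected and $H_{r+1}Y$ is free abelian, then the underlying space of $Y$ is an $r$-fold suspension.
\end{itemize}
\end{thm}

Pro-spaces cannot be avoided in general. One step below the Blomquist--Harper range, the recognition principle fails both for coalgebras and for their underlying spaces.

\begin{thm}[Sharpness theorem]\label{thm:sharp}
Let $r\geq 1$.
\begin{itemize}
\item[(a)] There is a $\K$-coalgebra $Y$, whose underlying space is an $r$-connected finite complex of dimension $r+3$, such that no coalgebra map $\Sigma^rX\to Y$ with $X\in\Space_*$ is onto on $H_{r+3}$. Hence $Y$ is not a retract of any coalgebra $\Sigma^rX$.
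\item[(b)] There is an $r$-connected $\K$-coalgebra $Y$ of dimension $r+17$ such that $\Sigma^\infty Y\not\simeq\Sigma^\infty\Sigma^rX$ for every $X\in\Space_*$.
\end{itemize}
\end{thm}

\begin{rem}
For $r=1$, a coalgebra $Y\simeq\Sigma R(Y)$ is a coherent cogroup in $\PP_*$. The terms of this cogroup are finite wedges of copies of $Y$, so it is a cogroup in $\Space_*$. Thus (b) gives a simply connected $A_\infty$-cogroup that is not a suspension, and ``$2$-connected'' cannot be weakened to ``$1$-connected'' in the theorem of Klein--Schw\"anzl--Vogt \cite{KSV}. The example in (b) is not of finite type. We do not know whether a finite type example exists.
\end{rem}

\subsection{Strategy and related work}

Desuspension by cosimplicial methods goes back to Hopkins \cite{Hopkins}. The results of \cite{BH,BH2,KSV} and Fuentes-Keuthan \cite{FK} produce simply connected desuspensions. On the side of the unit, convergence for nilpotent spaces is known from Bousfield--Kan \cite{BK} and Bousfield \cite{Bousfield}, and has been extended to $\infty$-topoi by Bachmann--Engelmann--Mattis \cite{BEM}, who also use pro-truncated objects and principal fibrations. The representation of homology types by nilpotent towers is due to Dror \cite{Dror}. These convergence results start from a space, whereas we start from an arbitrary coalgebra.

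The existence of $\ZZ$-bad spaces, such as $S^1\vee S^1$ \cite{IM}, already shows that $\Sigma^r\Tot\Cob(Y)\to Y$ can fail to be an equivalence, but in those examples $Y$ is itself a suspension. The non-suspensions of Berstein--Harper \cite{BeH} are cogroups only in the homotopy category. Strict coalgebras behave differently from coherent ones; see Hess--K\k{e}dziorek \cite{HK}, and Flynn-Connolly--Moreno-Fern\'andez--Wierstra \cite{FMW}, who show that strict topological coalgebras are suspensions. We do not claim that our examples can be rectified to the point-set models of \cite{BH}.

The estimates in \cite{BH} grow along the $\Tot$ tower because of simple connectivity. We replace them by pro-convergence of the homology spectral sequence, a notion studied by Bousfield \cite{Bousfield} and Shipley \cite{Shipley}. The cobar construction need not even be termwise connected, so we first exchange it for a better resolution with the same pro-totalization. The obstruction in Theorem \ref{thm:sharp}(a) comes from a derivation of $\QQ_p$, in the spirit of the classical rigidity arguments for characteristic classes of flat bundles. The obstruction in (b) comes from Baire's theorem.

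\subsection{Organization of the paper}

Section \ref{sec:outline} deduces Theorems \ref{thm:main} and \ref{thm:char} from two convergence theorems, which are proved in Section \ref{sec:analysis}. Section \ref{sec:examples} proves Theorem \ref{thm:sharp}. Section \ref{sec:background} collects the background on pro-spaces, including the standard facts quoted as (P1)--(P4).

\section{Outline of the argument}\label{sec:outline}

Let $\D$ be the derived $\infty$-category of $\ZZ$, let $C\colon\Space\to\D$ be the chains functor, and let $\Ct X$ be the fiber of $CX\to\ZZ$. For a cosimplicial space or complex $X$ put $\pTot X:=\{\tau_m\Tot_nX\}$, so that $R(Y)=\pTot\Cob(Y)$. We write $N^s$ for cosimplicial normalization and $\pi^0$ for the equalizer of $d^0,d^1$ in degree $0$.

\begin{defn}
An unpointed cosimplicial space $X$ \emph{converges} if $\{H_t\Tot_nX\}_n\to\{H_t\Tot_nCX\}_n$ is a pro-isomorphism for every $t$. It is \emph{tame} if each $X^s$ is connected and simple, and $N^s\pi_tX=0$ for $1\leq t\leq s$.
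\end{defn}

The first theorem is of the kind proved in \cite{Bousfield}, and we claim no novelty for it. We give a proof in the unpointed integral form that we need.

\begin{thm}\label{thm:tame}
If $X$ is tame, then each $\Tot_nX$ is nonempty and connected, and $X$ converges.
\end{thm}

A limit is \emph{absolute} if every functor preserves it. Split cosimplicial objects have absolute limits \cite[4.7.2]{HA}.

\begin{thm}\label{thm:descent}
Let $X$ be a cosimplicial space such that each $X^s$ is equivalent to a loop space and $CX$ has an absolute limit. Then the maps
\[
  \pi_0\pTot X\to\pi^0\pi_0X,\qquad H_t\pTot X\to\pi^0H_tX
\]
are pro-isomorphisms. If $X$ is pointed and termwise connected, then $\pi_1\Tot X\to\pi^0H_1X$ is onto.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:constant}, $\Sigma^r$ carries $\PP^c_*$ into $\Space_*$. The resulting adjunction $\Sigma^r\colon\PP_*^c\rightleftarrows\Space_*\colon\Omega^r$ has comonad $\K$, so $\Sigma^r$ lifts to $\coAlgK$. The cofree resolution of a coalgebra $Y$ (dualize \cite[4.7.3]{HA}) gives
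\begin{equation}\label{eq:adjunction}
  \Map_{\coAlgK}(\Sigma^rV,Y)\simeq\Tot\Map(V,\Cob(Y))\simeq\Map(V,R(Y)).
\end{equation}

Put $X=\Cob(Y)$. A truncated loop space is the product of a pointed set and a connected truncated simple space, so it lies in $\N$. Hence $R(Y)\in\Pro(\N)$. The object $\Sigma^rX=\K^{\bullet+1}Y$ is split with limit $Y$, so $CX\simeq\ZZ\oplus\Sigma^{-r}\Ct\Sigma^rX$ has an absolute limit. By Theorem \ref{thm:descent}, the canonical map $f\colon\Sigma^rR(Y)\to Y$ is a homology isomorphism. Thus $R(Y)\in\Nil^c$, and \eqref{eq:adjunction} is an adjunction with counit $f$.

If $r\geq 2$, then both sides of $f$ are simply connected, because $Y$ is a retract of $\K Y$. So $f$ is an equivalence by (P3).

Let $r=1$ and $S=\pi^0\pi_0X$, and write $F$ for the reduced free group functor on pointed sets. Apply $\pi_1$, and the homology of the universal cover, to the absolute limit $Y\to\Sigma X$. By \eqref{eq:cover} we get
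\[
  \pi_1Y=\pi^0F(\pi_0X),\qquad
  H_t\widetilde Y=\pi^0\bigl(\ZZ[F(\pi_0X)]\otimes H_{t-1}X\bigr)\quad(t\geq 2).
\]
The maps $d^0,d^1$ have the common left inverse $s^0$. So they are injective, and $d^0g=d^1g'$ forces $g=g'$. Comparing reduced words gives $\pi_1Y=F(S)$. Comparing supports in the group ring then gives $H_t\widetilde Y=\ZZ[F(S)]\otimes\pi^0H_{t-1}X$. By Theorem \ref{thm:descent} and \eqref{eq:cover}, $f$ is an isomorphism on $\pi_1$ and on the homology of universal covers. It is an equivalence by (P3) and (P2). This proves (a).

By (a) and the triangle identity, $\Sigma^r$ inverts the unit, which is therefore a homology isomorphism. The rest of (b) follows from (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
By (P3) and Theorem \ref{thm:main}(b), a map $X\to R(Y)$ is a homology isomorphism exactly when its extension $R(\Sigma^rX)\to R(Y)$ is an equivalence. This gives (a).

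For (b), connected nilpotent spaces lie in $\Nil^c$. Conversely, if $R(Y)$ is connected with constant homotopy pro-groups, then it is a space $X$ by (P2). Each $\tau_mX$ is then a retract of a nilpotent space, so $X$ is nilpotent. Now let $Y$ be $(r+1)$-connected. Then $\pi_1R(Y)$ has trivial abelianization, so by induction along the lower central series every map from it to a nilpotent group is trivial. Being a system of nilpotent groups, it is trivial. Proposition \ref{prop:constant} shows that $R(Y)$ is a space.

For (c), put $L=H_1R(Y)\cong H_{r+1}Y$. The last statement of Theorem \ref{thm:descent} gives a wedge of circles $W$ and a map $W\to R(Y)$ which is an isomorphism on $H_1$. Colimits of coalgebras are computed in $\Space_*$. So the cofiber of $\Sigma^rW\to Y$ is an $(r+1)$-connected coalgebra, which is $\Sigma^rX'$ for some space $X'$ by (b). Since $K(L,1)$ is a weak product of circles, $\Sigma^rK(L,1)$ is a wedge of spheres. We obtain a map $Y\simeq\Sigma^rR(Y)\to\Sigma^rK(L,1)\to\Sigma^rW$ which is an isomorphism on $H_{r+1}$. As a retract of $\K Y$, the space $Y$ is a co-H-space, and
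\[
  Y\to Y\vee Y\to\Sigma^rW\vee\Sigma^rX'
\]
is a homology isomorphism of simply connected spaces.
\end{proof}

\section{Homotopical analysis}\label{sec:analysis}

Here we prove Theorems \ref{thm:tame} and \ref{thm:descent}. A complex or spectrum is \emph{$c$-connective} if its homotopy groups vanish below degree $c$.

\subsection{Normalization and a Hurewicz estimate}

Let $M$ be a cosimplicial object in an idempotent complete additive category. The joint kernel $N^sM$ of the codegeneracies is a natural summand of $M^s$, isomorphic to the joint cokernel of $d^0,\dots,d^{s-1}$. The Dold--Kan decomposition identifies the codegeneracy $s$-cube with the cube of projections between the sums $\bigoplus_{I\subset U}N^{|I|}M$, for $U\subset\{1,\dots,s\}$. Expanding a functor of this cube in cross effects, only the terms whose indexing subsets cover $\{1,\dots,s\}$ contribute to $N^s$. This gives the first two facts below, as in Dold--Puppe \cite{DP}. The third is the standard description of the layers of $\Tot$ \cite[X.6]{BK}.
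\begin{itemize}
\item[(N1)] If $\Phi$ is biadditive, then $N^s\Phi(M,M')$ is a sum of terms $\Phi(N^kM,N^lM')$ with $k,l\leq s\leq k+l$.
\item[(N2)] If $\Phi$ is reduced of degree $\leq e$, and $N^iM=0$ for $a<i\leq s$, then $N^s\Phi(M)=0$ provided that $s>ae$.
\item[(N3)] For a cosimplicial complex, spectrum or pointed space $E$, the fiber of $\Tot_sE\to\Tot_{s-1}E$ has $\pi_t=N^s\pi_{t+s}E$.
\end{itemize}
The functor $\tilde H_tK(-,m)$ has degree $\leq\lfloor t/m\rfloor$, because its $q$-th cross effect is $\tilde H_t$ of a smash product of $q$ spaces which are $(m-1)$-connected.

\begin{prop}\label{prop:hurewicz}
Let $X$ be termwise connected and simple, with $N^i\pi_tX=0$ for $1\leq t\leq i\leq s$. Then for each $i\leq s$, we have $N^i\tilde H_tX=0$ for $t\leq i$, and $N^i\pi_{i+1}X\to N^iH_{i+1}X$ is onto.
\end{prop}

\begin{proof}
Put $K_m=K(\pi_mX,m)$ and $e=\lfloor t/m\rfloor$. By (N2), $N^i\tilde H_tK_m\neq 0$ requires $e\geq 1$ and $i\leq(m-1)e$. In that case $t-i\geq e+(t-me)\geq 1$, with $t-i=1$ only if $t=m$.

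We prove the vanishing statement for $\tau_mX$ by induction on $m$, applying the exact functor $N^i$ to the Serre spectral sequence of $\tau_mX\to\tau_{m-1}X$. For $a,b>0$ we have $E^2_{a,b}=H_a(\Ct\tau_{m-1}X\otimes H_bK_m)$, which is biadditive in the two tensor factors. By (N1) and induction, $N^iE^2_{a,b}=0$ unless $a+b\geq i+2$. The vanishing statement follows, and
\[
  N^iH_{i+1}K_m\to N^iH_{i+1}\tau_mX\to N^iH_{i+1}\tau_{m-1}X
\]
is exact. The left term is zero unless $m=i+1$, when it is $N^i\pi_{i+1}X$. This gives the surjectivity.
\end{proof}

\subsection{Convergence of tame cosimplicial spaces}

Put
\[
  D_n(X)=\cofib(C\Tot_nX\to\Tot_nCX),\qquad h_j(X)=\{H_jD_n(X)\}_n .
\]
Reduced chains give the same cofiber. The object $X$ converges if and only if all the pro-groups $h_j(X)$ vanish. Say that $X$ is \emph{$j$-good} if $h_i(X)=0$ for $i<j$.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
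\emph{Step 1: connectivity.} The Postnikov tower of a connected simple space is functorially principal: by the relative Hurewicz theorem, $\tau_{m+1}\cofib(\tau_mX\to\tau_{m-1}X)$ is a pointed $K(\pi_mX,m+1)$. So there are fiber sequences of cosimplicial spaces
\begin{equation}\label{eq:postnikov}
  \tau_mX\to\tau_{m-1}X\to K(\pi_mX,m+1).
\end{equation}
By (N3) for Eilenberg--Mac Lane spectra, $\Tot_n$ of the last term is simply connected. By induction, $\Tot_n\tau_mX$ is nonempty and connected. The same holds for $\Tot_nX$, since $\Tot_n$ lowers the connectivity of maps by at most $n$. By Proposition \ref{prop:hurewicz} and (N3), $\Tot_n\Ct X$ is $1$-connective. Hence so is $D_n(X)$.

\emph{Step 2: products.} Let $X,X'$ be tame and $j$-good. We claim that $X\times X'$ is $j$-good and that the projections give $h_j(X\times X')\cong h_j(X)\oplus h_j(X')$. The fiber of $D_n(X\times X')\to D_n(X)\oplus D_n(X')$ is the cofiber of the composite
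\[
  \Ct\Tot_nX\otimes\Ct\Tot_nX'\to\Tot_n\Ct X\otimes\Tot_n\Ct X'\to\Tot_n(\Ct X\otimes\Ct X').
\]
The second map is an equivalence in $\Pro(\D)$. Indeed, its source and target compute the limits in $\Pro(\D)$ of a bicosimplicial object and of its diagonal. The cofiber of the first map is an extension of two terms, each of which is $D_n(X)$ or $D_n(X')$ tensored with a $1$-connective complex. By the K\"unneth theorem, its homology is pro-zero in degrees $\leq j$. The claim follows.

\emph{Step 3: principal fibrations.} Let $E\to B\to K(M,k+1)$ be a fiber sequence, with $E$, $B$ and $G=K(M,k)$ tame. By Step 1, $\Tot_nE\to\Tot_nB$ is onto on $\pi_0$. So $\Tot_nB$ is the realization of the \v{C}ech nerve $[q]\mapsto\Tot_n(E\times G^q)$. The functor $C$ preserves colimits, as does $\Tot_n$ on complexes. Thus $D_n(B)\simeq|D_n(E\times G^\bullet)|$, and we get a first quadrant spectral sequence of pro-groups
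\[
  E^1_{q,i}=h_i(E\times G^q)\Longrightarrow h_{q+i}(B).
\]
Step 2 computes its lowest row in two cases.
\begin{itemize}
\item[(i)] If $E=*$ and $G$ is $j$-good, then row $j$ is the nerve of $h_j(G)$ and the lower rows vanish. So $B$ is $(j+1)$-good and $h_{j+1}(B)\cong h_j(G)$.
\item[(ii)] If $G$ converges and $E$ is $j$-good, then row $j$ is a constant simplicial object and the lower rows vanish. So $h_j(E)\cong h_j(B)$. Hence if $G$ and $B$ converge, so does $E$.
\end{itemize}

\emph{Step 4: Eilenberg--Mac Lane objects.} Let $K(M,m)$ be tame, so that $N^sM=0$ for $s\geq m$. Let $k=m+i$ with $i\geq 0$. For a spectrum $E$, let $\Psi(E)$ be the fiber of $\Ct\Omega^\infty E\to\ZZ\otimes E$. By the Freudenthal theorem, $\Psi(E)$ is $2c$-connective if $E$ is $c$-connective and $c\geq 1$. As $\ZZ\otimes-$ commutes with $\Tot_n$,
\[
  D_n(K(M,k))\simeq\cofib\bigl(\Psi(\Tot_n\Sigma^kHM)\to\Tot_n\Psi(\Sigma^kHM)\bigr).
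\]
The spectrum $\Tot_n\Sigma^kHM$ is $(i+1)$-connective, so the source is $(2i+2)$-connective. The functor $H_t\Psi(\Sigma^kH-)$ vanishes for $t<2k$. It has degree $\leq t/k$, since its higher cross effects are those of $\tilde H_tK(-,k)$. By (N2), $N^sH_t\Psi(\Sigma^kHM)\neq 0$ requires $t-s\geq t(k-m+1)/k\geq 2i+2$. So the target is $(2i+2)$-connective too, and hence so is $D_n(K(M,k))$.

If $j$ were least with $h_j(K(M,m))\neq 0$, then (i) would give $h_{j+i}(K(M,m+i))\neq 0$ for all $i$. This is impossible for $i\geq j$. So $K(M,m)$ converges.

\emph{Step 5: the general case.} By \eqref{eq:postnikov}, (ii) and Step 4, each $\tau_mX$ converges. Given $j$ and $n$, choose $m$ such that $H_jD_n(X)\to H_jD_n(\tau_mX)$ is an isomorphism. Then choose $n'$ such that $H_jD_{n'}(\tau_mX)\to H_jD_n(\tau_mX)$ is zero. It follows that $H_jD_{n'}(X)\to H_jD_n(X)$ is zero.
\end{proof}

\subsection{Changing the resolution}

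For a cosimplicial space $X$ and $S\subset\pi^0\pi_0X$, let $X_S\subset X$ consist, in each degree, of the components determined by $S$.

\begin{prop}\label{prop:components}
Let $\Phi$ be a functor from $\Space_*$ to a complete $\infty$-category. If $\Phi(X_+)$ has an absolute limit, then so does $\Phi((X_S)_+)$.
\end{prop}

\begin{proof}
Cofaces are injective on $\pi_0$, so they preserve the complement of $X_S$. Thus $(X_S)_+$ is a retract of $X_+$ after restriction to the subcategory $\Delta_{\mathrm{res}}\subset\Delta$ of injections. This restriction does not change limits \cite[6.5.3.7]{HTT}, and a retract of a limit cone is a limit cone.
\end{proof}

For a connected space $V$, let $\Aff V$ be the component of $\Omega^\infty CV$ of augmentation $1$. This is the Bousfield--Kan monad for the ring $\ZZ$. We have $\pi_t\Aff V=\tilde H_tV$, and the unit induces the Hurewicz map. Extend $\Aff$ to all spaces by applying it to each component separately.

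\begin{proof}[Proof of Theorem \ref{thm:descent}]
Put $S=\pi^0\pi_0X$ and $W=X_S=\coprod_{b\in S}W_b$. Since $W=X\times_{\pi_0X}S$, we have $\Tot_nW\simeq\Tot_nX$ for $n\geq 1$. Also $\pi^0H_tW=\pi^0H_tX$. Indeed, $d^0$ and $d^1$ are injective on homology, and components $x,y$ of $X^0$ satisfy $d^0x=d^1y$ only if $x=y\in S$. By Proposition \ref{prop:components}, $CW$ has an absolute limit, so $H_t\pTot CW\cong\pi^0H_tX$. For the homology statement it therefore suffices to show that $W$ converges.

Consider the bicosimplicial space and the cosimplicial space
\[
  B^{j,s}=\Aff^{j+1}W^s,\qquad G^j=\Tot B^{j,\bullet}=\coprod_{b\in S}G^j_b .
\]
We compute the limit of $B$ in two ways, in the categories $\PP$ and $\Q$ of Section \ref{sec:background}.

Fix $s$. The components of $W^s$ are all equivalent to one simple space, so $W^s\to\pTot B^{\bullet,s}$ is an equivalence by (P4). The cone $CW^s\to CB^{\bullet,s}$ is split, so it is a limit cone in $\Q$.

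Fix $j$. The family $(CW_b)_b$ is a retract of the family $(CW)_b$, so it has an absolute limit in $\D^S$. Hence $(\coprod_b\Omega^\infty CW_b)_+$ has an absolute limit. By Proposition \ref{prop:components}, so does $(\Aff W)_+$. Applying $\Aff^j$, we see that $G^j_+\to B^{j,\bullet}_+$ is an absolute limit and that $G^j\simeq\Aff^jG^0$. In particular $G^j\simeq\pTot B^{j,\bullet}$ and $CG^j\simeq\pTot CB^{j,\bullet}$.

Interchanging limits gives compatible equivalences
\begin{equation}\label{eq:exchange}
  \pTot W\simeq\pTot G,\qquad\pTot CW\simeq\pTot CG .
\end{equation}

We claim that each $G_b$ is tame. Absolute limits commute with $\pi_0$, so $G_b^0$ is connected. It is a component of $\Omega^\infty\Tot CW_b$, so it is simple, as are the $G_b^j$ for $j>0$. Under $G_b^{s+1}\simeq\Aff G_b^s$, the coface $d^0$ is the unit and $d^{i+1}=\Aff d^i$ for $0\leq i<s$. Hence
\[
  N^{s+1}\pi_tG_b\cong\coker\bigl(N^s\pi_tG_b\to N^s\tilde H_tG_b\bigr).
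\]
By Proposition \ref{prop:hurewicz} and induction on $s$, this vanishes for $t\leq s+1$. The claim follows.

The product $\prod_bG_b$ is also tame, so it converges by Theorem \ref{thm:tame}. Each $\Tot G_b$ is nonempty, being the limit of a tower of nonempty connected spaces. So each $G_b$ is a retract of the product, and the towers $h_j(G_b)$ are pro-zero uniformly in $b$. Since $D_n(G)=\bigoplus_bD_n(G_b)$, the object $G$ converges. By \eqref{eq:exchange}, so does $W$. Moreover $\pi_0\Tot_nG=S$, which gives the statement about $\pi_0$.

If $X$ is pointed and termwise connected, then $\Tot X\simeq\Tot G$ and $G$ is tame. By (N3), the tower $\{\Tot_nG\}$ has connected fibers. So $\pi_1\Tot G$ maps onto $\pi_1G^0=\pi^0H_1X$.
\end{proof}

\section{Coalgebras that do not desuspend}\label{sec:examples}

In this section $\ZZ_p$ and $\QQ_p$ denote the $p$-adic integers and numbers. They are regarded as discrete whenever they occur as coefficients or homotopy groups.

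\subsection{A torus bundle with transcendental monodromy}

Fix a prime $p$ and an element $u\in 1+p\ZZ_p^\times$ transcendental over $\QQ$. Let $\widehat F$ be the free pro-$p$ group on $a,b$, and put $c=aba^{-1}b^{-1}$.

The automorphisms $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$ fix $c$, and their abelianizations generate $SL_2(\ZZ)$. The stabilizer of $c$ in $\mathrm{Aut}(\widehat F)$ is compact, and $SL_2(\ZZ)$ is dense in $SL_2(\ZZ_p)$. So some automorphism $\varphi$ fixes $c$ and has abelianization $\mathrm{diag}(u,u^{-1})$.

Let $F_n$ be the quotient of $\widehat F$ by its $n$-th iterated Frattini subgroup. It is a finite $p$-group with abelianization $(\ZZ/p^n)^2$. The element $c$ and the generator of $\ZZ$ commute in $F_n\rtimes_\varphi\ZZ$, so we can form the tower
\[
  V_n=B(F_n\rtimes_\varphi\ZZ)\cup_{S^1\times S^1}(D^2\times S^1),
\]
where $\partial D^2$ maps to $c$. Thus $V_n$ is the mapping torus of a self-equivalence of $U_n=BF_n\cup_cD^2$. Let $U,V\in\PP_*$ be the associated pro-objects.

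\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The group $\widehat F$ has cohomological dimension $1$ \cite[I.4]{Serre}. By Pontryagin duality, $\{H_iF_n\}$ is pro-zero for $i\geq 2$. On $\{(\ZZ/p^n)^2\}$, the map $\varphi-1$ has pro-zero kernel and cokernel $(\ZZ/p)^2$. The Wang sequence and the sequence of the pair $(V_n,B(F_n\rtimes\ZZ))$ give
\[
  H_1V\cong\ZZ\oplus(\ZZ/p)^2,\qquad H_2V\cong H_3V\cong\ZZ,\qquad H_iV=0\quad(i>3).
\]
So $V\in\PP^c_*$. The coalgebra $Y=\Sigma^rV$ is simply connected with this homology shifted by $r$. Hence it is an $r$-connected finite complex of dimension $r+3$.

Let $\Gamma_n=(\ZZ/p^n)^2\rtimes\ZZ$ and $\Gamma=\ZZ_p^2\rtimes\ZZ$, where the generator acts by $\mathrm{diag}(u,u^{-1})$. The groups $\Gamma_n$ are nilpotent, and $\lim B\Gamma_n\simeq B\Gamma$ with $\Gamma$ discrete. The three coordinates $\alpha,\beta,\theta$ on $\Gamma$ are $1$-cocycles with values in $\ZZ_p(u)$, $\ZZ_p(u^{-1})$ and $\ZZ$. Here $g$ acts on $\ZZ_p(v)$ by $v^{\theta(g)}$. Put
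\[
  \omega=\theta\cup\alpha\cup\beta\in H^3(\Gamma;\ZZ_p).
\]
Its reduction mod $p$ is pulled back from the corresponding class $\bar\omega=\bar\theta\bar\alpha\bar\beta$ of $\Gamma_1$.

First we show that $\bar\omega$ is nonzero on $H_3V$, under the evident maps $V_n\to B\Gamma_n$. The class $\bar\alpha\bar\beta$ restricts nontrivially to the torus $(S^1\vee S^1)\cup_cD^2$, which maps to $U$. So it generates $H^2(U;\FF_p)\cong\FF_p$, and it is invariant under the monodromy. By the Wang sequence, $\bar\omega\neq 0$ in $H^3(V;\FF_p)=\Hom(H_3V,\FF_p)$.

Next we show that $\omega$ vanishes on $H_3\Gamma$. Since $u$ is transcendental, the field $\QQ_p$ has a derivation $\delta$ with $\delta u=u$. Applying it to $\alpha(gh)=\alpha(g)+u^{\theta(g)}\alpha(h)$ gives
\[
  \delta\alpha(gh)=\delta\alpha(g)+u^{\theta(g)}\delta\alpha(h)+\theta(g)u^{\theta(g)}\alpha(h).
\]
So $\theta\cup\alpha$ is a coboundary with coefficients in $\QQ_p(u)$. Hence $\omega$ maps to zero in $H^3(\Gamma;\QQ_p)$, and the evaluation $\omega\colon H_3\Gamma\to\ZZ_p$ is zero.

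By Theorem \ref{thm:main}(b) and (P3), the map $V\to\{B\Gamma_n\}$ extends over the homology isomorphism $V\to R(Y)$. A coalgebra map $\Sigma^rX\to Y$ is adjoint to a map $X\to R(Y)$. Since $X$ is a space, the composite $X\to\{B\Gamma_n\}$ factors through $B\Gamma$. So the nonzero functional $\bar\omega$ vanishes on the image of $H_3X$ in $H_3R(Y)\cong H_{r+3}Y$.
\end{proof}

\subsection{A wedge of projective spaces}

Let $P=\RP^8$, let $q\colon S^8\to P$ be the double cover, and let $\sigma\colon S^{15}\to S^8$ be the Hopf map. We use the following facts from Toda \cite{Toda}. The $2$-primary torsion subgroup of $\pi_{15}S^8$ stabilizes to the multiples of $2\sigma$. The element $\eta\sigma$ is nonzero in $\pi_8^s\cong(\ZZ/2)^2$.

\begin{prop}\label{prop:projective}
The class $q\sigma\in\pi_{15}^sP$ is nonzero, and the $2$-primary torsion of $\pi_{15}P$ is stably trivial. A self-map of $\Sigma^\infty P$ which is nonzero on $H^1(-;\FF_2)$ is an equivalence.
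\end{prop}

\begin{proof}
Let $x$ generate $H^1(\RP^\infty;\FF_2)$. The map $q$ attaches the $9$-cell of $\RP^9$, and $Sq^2x^7=x^9$. So $q$ projects in $P/\RP^6=S^7\cup_2e^8$ to $\eta$ on the bottom cell. As $\eta\sigma$ is not divisible by $2$, it follows that $q\sigma\neq 0$ stably.

The antipodal map of $S^8$ has degree $-1$, so $2q=0$ stably. This gives the second claim.

The classes $x^2,x^4,x^8$ are iterated squares of $x$. Also $Sq^ix^3=x^{3+i}$ for $i=1,2,3$, and $Sq^1x^7=x^8$. So a stable self-map fixing $x$ is an isomorphism on mod $2$ cohomology. It is an equivalence because $\tilde H_*P$ is a finite $2$-group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
\emph{The coalgebra.} Let $A=\bigvee_{n\geq 1}P$, and let $J$ be the $2$-adic completion of $\bigoplus_{n\geq 1}\ZZ$. The map of Moore spaces $\bigvee_nS^{15}\to M(J,15)$ is a mod $2$ homology isomorphism. By Serre class theory, each homotopy group of each connected simple space $(\Omega^r\Sigma^r)^{s+1}A$ is killed by a power of $2$. So these spaces are local with respect to mod $2$ homology. By \eqref{eq:adjunction}, the map $\Sigma^r(\bigvee_nq\sigma)$ extends to a coalgebra map
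\[
  \Sigma^rM(J,15)\to\Sigma^rA .
\]
Let $Y$ be its cofiber, an $r$-connected coalgebra of dimension $r+17$.

Suppose that $\Sigma^\infty X\simeq\Sigma^{-r}\Sigma^\infty Y$ for a pointed CW complex $X$. Then $X$ is connected. Its reduced homology is $\bigoplus_n\ZZ/2$ in degrees $1,3,5,7$, is $J$ in degree $16$, and is zero otherwise. There are stable maps $i_n\colon\Sigma^\infty P\to\Sigma^\infty X$ with $i_nq\sigma=0$, which give the standard basis of $H_1X$. Let $w_n\in H^1(X;\FF_2)$ be the coordinate functions.

\emph{Obstruction homomorphisms.} Let $P'$ be the fiberwise $2$-completion of $P\to\RP^\infty$. Thus $P\to P'$ is a mod $2$ homology isomorphism, and $\pi_iP'=\pi_iS^8\otimes\ZZ_2$ for $i\geq 2$. Put $B=\tau_{14}P'$. Form $E$ by attaching $16$-cells to $P'$ along the torsion elements of $\pi_{15}$ and then applying $\tau_{15}$. The Hopf invariant identifies $\pi_{15}E$ with $\ZZ_2$. The action of $\pi_1$ on it is trivial, since a self-map of $S^8$ of degree $-1$ preserves Hopf invariants. So $E\to B$ is classified by a class $k\in H^{16}(B;\ZZ_2)$.

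Each $w_n\colon X\to\RP^\infty$ lifts to a map $f_n\colon X\to B$. To see this, note that the obstructions lie in the twisted groups $H^{i+1}(X;\pi_iP')$ for $8\leq i\leq 14$. The mod $2$ cohomology of $X$ vanishes in degrees $9$ through $15$. So does its cohomology with coefficients in any finite abelian $2$-group with $\ZZ/2$-action. This handles $i>8$. For $i=8$, it also shows that the tower of twisted groups $\{H^8(X;\ZZ/2^l)\}_l$ is surjective. The Milnor sequence then shows that the twisted group $H^9(X;\ZZ_2)$ is zero. We obtain homomorphisms
\[
  \lambda_n=f_n^*k\in H^{16}(X;\ZZ_2)=\Hom(J,\ZZ_2).
\]

\emph{Some $\lambda_n$ vanishes.} Let $z\in J=H_{16}X$ be carried by a finite subcomplex $L$. Since $H_8X=0$, there is a finite subcomplex $L'\supset L$ such that $H_8L\to H_8L'$ is zero. For all large $n$, the class $w_n$ vanishes on $L'$, so $f_n|_{L'}$ lifts to the universal cover $\widetilde B$. The rationalization of $\widetilde B$ is $K(\QQ_2,8)$, and the resulting map $L\to K(\QQ_2,8)$ is null. So $(f_n)_*z$ is torsion and $\lambda_n(z)=0$.

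Thus $J=\bigcup_n\ker\lambda_n$. These subgroups are closed in the complete $2$-adic metric on $J$. By Baire's theorem, one of them contains some $2^lJ$. As $\ZZ_2$ is torsion-free, that $\lambda_n$ is zero. For this $n$, the map $f_n$ lifts to $E$.

\emph{The contradiction.} The homotopy groups of $\Omega^\infty\Sigma^\infty P$ are finite $2$-groups, so the unit $P\to\Omega^\infty\Sigma^\infty P$ extends over $P'$. By Proposition \ref{prop:projective}, it extends over the attached $16$-cells. It therefore induces a map $E\to\Omega^\infty\tau_{15}\Sigma^\infty P$, which is an isomorphism on $\pi_1$. Consider the composite
\[
  \Sigma^\infty P\xrightarrow{\ i_n\ }\Sigma^\infty X\to\Sigma^\infty E\to\tau_{15}\Sigma^\infty P .
\]
For dimension reasons it lifts to a self-map of $\Sigma^\infty P$. This self-map is nonzero on $H^1$, so it is an equivalence. Hence the composite is injective on $\pi_{15}$. But $q\sigma\neq 0$ and $i_nq\sigma=0$.
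\end{proof}

\section{Background on pro-spaces}\label{sec:background}

Let $\PP$ and $\Q$ be the $\infty$-categories of pro-objects in truncated spaces and in homologically bounded above complexes, respectively. Both are complete. Homotopy and homology are taken levelwise, and cohomology is the colimit. We use the following standard facts.

\begin{itemize}
\item[(P1)] Postnikov towers give fully faithful functors $\Space\to\PP$ and $\D\to\Q$ preserving finite limits and finite colimits; see for instance \cite[\S2]{BEM}. The functors $\Sigma^r$, $\Omega^r$ and $C$ extend, by applying them levelwise and taking Postnikov towers, and the adjunction $\Sigma^r\dashv\Omega^r$ extends too. Since $\Tot_n$ is the limit of a punctured cube, $\pTot$ is the limit over $\Delta$ formed in $\PP$ or $\Q$.

\item[(P2)] A map between connected objects of $\PP_*$ is an equivalence if and only if it is an isomorphism on homotopy pro-groups. A connected object is a space if and only if its homotopy pro-groups are constant \cite{EH,Isaksen}. (The second statement follows from the first, applied to $\lim V\to V$, because constant pro-groups have no higher derived limits.)

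\item[(P3)] A homology isomorphism in $\PP_*$ induces an equivalence on $\Map(-,Z)$ for each $Z\in\Pro(\N)$. Indeed, this holds for Eilenberg--Mac Lane spaces by universal coefficients, and it passes to limits and retracts. In particular, a homology isomorphism between pro-nilpotent objects, such as simply connected ones, is an equivalence.

\item[(P4)] If $V$ is a connected nilpotent space, then $V\to\pTot\Aff^{\bullet+1}V$ is an isomorphism on homotopy pro-groups \cite[Ch.~III]{BK}, and hence an equivalence in $\PP$.
\end{itemize}

For a pointed space $X$, put $\pi=\pi_1\Sigma X$. The universal cover of $\Sigma X$ is the pushout of a diagram $\pi\leftarrow\pi\times X\to\pi$. So there are natural isomorphisms
\begin{equation}\label{eq:cover}
  \pi_1\Sigma X\cong F(\pi_0X),\qquad
  H_t\widetilde{\Sigma X}\cong\ZZ[F(\pi_0X)]\otimes H_{t-1}X\quad(t\geq 2).
\end{equation}

\begin{prop}\label{prop:constant}
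Let $V\in\PP_*^c$. Then $\Sigma V$ is a space. If $V$ is simply connected, then $V$ is a space.
\end{prop}

\begin{proof}
Suppose first that $V$ is simply connected, and inductively that $\tau_{m-1}V$ is a space. The relative Hurewicz theorem gives an exact sequence
\[
  H_{m+1}V\to H_{m+1}\tau_{m-1}V\to\pi_mV\to H_mV\to H_m\tau_{m-1}V .
\]
Constant pro-abelian groups are closed under kernels, cokernels and extensions. So $\pi_mV$ is constant, and (P2) completes both the induction and this case.

In general, a set $S$ is naturally the equalizer of the two unit maps $\ZZ[S]\rightrightarrows\ZZ[\ZZ[S]]$. Since $\ZZ[\pi_0V]=H_0V$ is constant, the pro-set $\pi_0V$ is constant. By \eqref{eq:cover}, $\pi_1\Sigma V$ and the homology of the universal cover of $\Sigma V$ are constant. The first case and (P2) finish the proof.
\end{proof}

\end{document}
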